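\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{two_piece_theorem}{Two Piece Theorem}
\newtheorem*{translation_theorem}{Translation Theorem}
\newtheorem*{orientation_theorem}{Orientation Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cell}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A 2-Reptile with Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An {\em $n$-reptile} is a compact plane set with nonempty interior that can be
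dissected into $n$ congruent pieces, each similar to the whole. It has a {\em hole}
if the closure of some component of its interior separates the plane.
Croft--Falconer--Guy asked for the least $n$ for which an $n$-reptile can have a
hole, and Jordan--Ngai showed that it is at most $4$. We show that it is $2$.
For every $n\ge 3$ we also construct an $n$-reptile with holes whose pieces are
translates of one another. All our examples are connected and have infinitely many
holes. If reflections are forbidden, we show that the least $n$ is $3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An {\em $n$-reptile} is a compact set $T\subset\C$ with nonempty interior such that
$$T=f_1T\cup\cdots\cup f_nT,$$
where $n\ge 2$ and each $f_i$ is a similarity of ratio $1/\sqrt{n}$. Reptiles were
introduced by Golomb \cite{Golomb}. The first examples were polygons, but the
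topology can be complicated even for $n=2$: the Heighway and L\'evy dragons are
$2$-reptiles whose interiors have infinitely many components.

A {\em hole} of $T$ is a bounded component of $\C-\overline{U}$, where $U$ is a
component of the interior of $T$. Conway asked whether a reptile can have a hole,
and Gr\"unbaum found a $36$-reptile that does. In 1991 Croft--Falconer--Guy
\cite{CFG}, Problem~C17, asked for the least $n$ for which an $n$-reptile has a
hole. In 2005 Jordan--Ngai \cite{Jordan_Ngai} constructed examples for every even
$n\ge 4$. As far as we know the bound $4$ has not been improved since. For the
analogous problem in space see Bandt--Mekhontsev \cite{Bandt_Mekhontsev}.

The known results for $n=2$ point the other way. Ngai--Sirvent--Veerman--Wang
\cite{NSVW} classified the $2$-reptiles for which both maps preserve orientation and
the two pieces differ by a rotation through a rational multiple of $\pi$ together
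with a translation. There are six. Four are disks, and the other two are the dragons
above, which have no holes by Ngai--Nguyen \cite{Ngai_Nguyen} and Ngai--Tang
\cite{Ngai_Tang}.

Some authors allow the maps $f_i$ to reverse orientation \cite{Bandt_Mekhontsev}
and others do not \cite{NSVW}. In this paper we answer the question of
Croft--Falconer--Guy under both conventions. The two answers are different.

\subsection{Lobes and tips}

Suppose $T$ is connected, and consider a tiling by congruent copies of $T$. A hole
in one tile is too small to contain another tile. It can only contain a {\em lobe}
of another tile, that is, a part attached to the rest at a single point. The problem
is therefore one about cut points.

Call a point of $T$ a {\em tip} if there are lobes in each of its neighborhoods. If
a tip of one tile touches just one other tile, then the second tile closes up around
all the nearby lobes, and so it has holes (Lemma~\ref{lemma:buried}). For $n\ge 3$
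we find such a tip by a calculation with radix expansions. For $n=2$ we start with
a tip that may touch as many as seven other tiles. We then place this configuration in the
hierarchy of larger and larger tiles in such a way that those seven all lie in one
large tile, while the owner of the tip lies in another. This is a synchronization
problem for a small automaton. Every calculation can be checked by hand.

\subsection{Statement of Main Theorems}

The first theorem answers the question when all similarities are allowed. It is proved
as Theorem~\ref{theorem:two_pieces}.

\begin{two_piece_theorem}
The attractor of the two similarities
$$f:z\mapsto \frac{i\bar{z}}{\sqrt{2}} \quad\text{ and }\quad
g:z\mapsto -\frac{iz}{\sqrt{2}}+2+i\sqrt{2}$$
is a connected $2$-reptile with infinitely many holes.
\end{two_piece_theorem}

With three or more pieces no reflections are needed, and the pieces need not even be
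rotated relative to each other. The following is Theorem~\ref{theorem:translation}.

\begin{translation_theorem}
Let $n\ge 3$ and $\beta=i\sqrt{n}$. The attractor of the $n$ similarities
$$z\mapsto (z+e)/\beta, \qquad e\in\lbrace 0,1,\dots,n-2,\;n-1-\beta\rbrace$$
is a connected $n$-reptile with infinitely many holes.
\end{translation_theorem}

The reflection in the first theorem cannot be avoided. This is
Theorem~\ref{theorem:orientation}.

\begin{orientation_theorem}
A $2$-reptile whose two similarities preserve orientation has no holes.
\end{orientation_theorem}

Thus an $n$-reptile with a hole exists for every $n\ge 2$, and one exists without
reflections if and only if $n\ge 3$. The Orientation Theorem uses the classification
in \cite{NSVW}. It does not use, and we do not prove, the conjecture made there that
the angle between the two pieces is always rational.

Several of our methods have earlier sources. The example with two pieces is a
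crystallographic reptile in the manner of Gelbrich \cite{Gelbrich}, and the others
are lattice reptiles in the manner of Bandt \cite{Bandt}, which we study through
their neighbors as in \cite{Bandt_Gelbrich}. Lemma~\ref{lemma:hole_cut} is close to
arguments of Luo--Rao--Tan \cite{Luo_Rao_Tan} and Ngai--Tang \cite{Ngai_Tang}.
In Lemma~\ref{lemma:cut_fixed} we follow a cut point under the inverses of the two
maps, as Calegari--Walker \cite{Calegari_Walker} do for pairs of similarities with
the same linear part. Lemma~\ref{lemma:rigidity} is a version of Kenyon's principle
\cite{Kenyon} that a planar tiling can be perturbed only along lines and circles.

\section{Definitions}\label{section:definitions}

\subsection{Pieces}

The {\em attractor} of contracting similarities $f_1,\dots,f_n$ is the unique
nonempty compact set $T$ with $T=\bigcup f_iT$. It lies in every nonempty closed set
that each $f_i$ maps into itself. A {\em piece of level $k$} is a set $wT$, where
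$w$ is a word of length $k$ in the $f_i$. An {\em address} of $x\in T$ is an
infinite word such that $x\in wT$ for each of its prefixes $w$.

Let $T$ be an $n$-reptile. Then $T$ is the closure of its interior, since every
point lies in arbitrarily small pieces. The areas of the pieces of level $k$ add up
to the area of $T$, so any two of them meet in a null set. In particular each is
disjoint from the interior of the other. Comparing areas again gives a constant
$M$ such that
\begin{equation}\label{equation:multiplicity}
\text{a disk of radius $n^{-k/2}$ meets at most $M$ pieces of level $k$.}
\end{equation}

By Hata \cite{Hata}, an attractor is connected if any two pieces of level $1$ are
joined by a chain of intersecting pieces of level $1$, and in that case it is also
locally connected.

\begin{lemma}[Two pieces meet]\label{lemma:pieces_meet}
If $T=fT\cup gT$ is a $2$-reptile then $fT\cap gT$ has more than one point. In
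particular $T$ is connected.
\end{lemma}
\begin{proof}
Let $D$ be a closed round disk in $T$ of the largest possible radius. No point
disconnects $D$. So if $fT\cap gT$ had at most one point, then $D$ would lie in $fT$
or in $gT$, and $T$ would contain the larger disk $f^{-1}D$ or $g^{-1}D$.
\end{proof}

\subsection{A criterion for holes}

\begin{definition}[Lobes and tips]\label{definition:lobe}
Let $A\subset\C$ be compact. A {\em lobe} of $A$ with {\em root} $c$ is a compact
subset $L\subset A$ containing $c$ such that $L-\lbrace c\rbrace$ is nonempty and
open in $A$. A point $\tau$ is a {\em tip} of $A$ if every neighborhood of $\tau$
contains a lobe of $A$.
\end{definition}

\begin{lemma}[Making tips]\label{lemma:making_tips}
Let $h$ be a contracting similarity. Suppose that $L$ and $hL$ are lobes of $A$,
with roots $c$ and $h(c)$, and that $hL\subset L-\lbrace c\rbrace$. Then the fixed
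point of $h$ is a tip of $A$.
\end{lemma}
\begin{proof}
Let $O=L-\lbrace c\rbrace$. The map $h$ is a homeomorphism from the open subset $O$
of $A$ to the open subset $hO\subset O$. By induction every $h^kO$ is open in $A$.
So every $h^kL$ is a lobe, and these converge to the fixed point.
\end{proof}

We use the Plane Separation Theorem (\cite{Whyburn}, VI.3.1) in the following form.
Let $X\subset\C$ be compact and $Y\subset\C$ be closed, with
$X\cap Y=\lbrace c\rbrace$, and let $x\in X$ and $y\in Y$ be different from $c$.
Then some Jordan curve separates $x$ from $y$ and meets $X\cup Y$ in no point other
than $c$.

\begin{lemma}[Buried tip]\label{lemma:buried}
Let $A$ and $B$ be compact sets, each the closure of its interior, which meet in a
null set. If some tip $\tau$ of $A$ lies in the interior of $A\cup B$, then $B$ has
infinitely many holes.
\end{lemma}
\begin{proof}
Let $D\subset A\cup B$ be an open round disk about $\tau$, and let $L\subset D$ be
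a lobe of $A$ with root $c$. Choose $x\in L-\lbrace c\rbrace$ in the interior of
$A$, so that $x\notin B$, and choose $y\notin D$. Apply the Plane Separation Theorem
to
$$X=L \quad\text{ and }\quad Y=(A-L)\cup\lbrace c\rbrace\cup(\C-D).$$
We get a Jordan curve $J\subset D$ that encloses $x$, with
$J-\lbrace c\rbrace\subset D-A\subset\inte B$. The connected set
$J-\lbrace c\rbrace$ lies in one component $U$ of $\inte B$, so
$J\subset\overline{U}$. The component of $\C-\overline{U}$ containing $x$ is then a
hole of $B$, and it lies in $D$. Since $D$ can be taken arbitrarily small, there are
infinitely many holes.
\end{proof}

\section{Two pieces}\label{section:two_pieces}

In this section we write $(x,y)$ for the point $x+i\sqrt{2}\,y$. The maps of the
Two Piece Theorem become
$$f(x,y)=(y,\;x/2) \quad\text{ and }\quad g(x,y)=(y+2,\;1-x/2).$$
Let $T$ be their attractor. The rectangle $R=[-1,4]\times[-1,2]$ contains its images
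\begin{equation}\label{equation:boxes}
fR=[-1,2]\times[-\tfrac12,2] \quad\text{ and }\quad gR=[1,4]\times[-1,\tfrac32].
\end{equation}
Hence $fT\subset fR$ and $gT\subset gR$.

\subsection{A tip}

\begin{lemma}[Rightmost tip]\label{lemma:rightmost_tip}
The point $(4,\frac23)$ is a tip of $T$.
\end{lemma}
\begin{proof}
We first show that the origin is a cut point. The linear functions
$\ell=x-\sqrt{2}\,y$ and $m=x+\sqrt{2}\,y$ satisfy
\begin{align*}
\ell\circ f&=-\ell/\sqrt{2}, & \ell\circ g&=2-\sqrt{2}+m/\sqrt{2},\\
m\circ f&=m/\sqrt{2}, & m\circ g&=2+\sqrt{2}-\ell/\sqrt{2}.
\end{align*}
It follows that $f$ and $g$ map the rectangle
$$-2-\sqrt{2}\le\ell\le 2+2\sqrt{2},\qquad 0\le m\le 6$$
into itself. So $m\ge 0$ on $T$, and therefore $\ell>0$ on $gT$.

Now $T=\lbrace 0\rbrace\cup\bigcup_{k\ge 0}f^kgT$, and $f^2$ is multiplication by
$\frac12$. Thus $T=L\cup fL$, where
$$L=\lbrace 0\rbrace\cup\bigcup_{k\ge 0}2^{-k}gT.$$
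Away from the origin, $\ell$ is positive on $L$ and negative on $fL$. Hence
$L\cap fL=\lbrace 0\rbrace$, and $L$ is a lobe with root $0$.

Let $h=gf$, so that $h(x,y)=(x/2+2,\,1-y/2)$ and $T=fT\cup gL\cup hL$. We have
$gL\cap hL=g(L\cap fL)=\lbrace h(0)\rbrace$. By \eqref{equation:boxes} we have $x>0$
on $L-\lbrace 0\rbrace$, so $x>2$ on $hL-\lbrace h(0)\rbrace$, whereas $x\le 2$ on
$fT$. Hence $hL$ is a lobe with root $h(0)$. Finally
$hL\subset gT\subset L-\lbrace 0\rbrace$. The fixed point of $h$ is $(4,\frac23)$,
and Lemma~\ref{lemma:making_tips} applies.
\end{proof}

\subsection{Tiles}

Let $G$ be the group of isometries $(x,y)\mapsto(2p\pm x,\,2q\pm y)$, where
$p,q\in\Z$ and the signs are independent. It acts simply transitively on the cells
$[i,i+1]\times[j,j+1]$ with $i,j\in\Z$. Write $\cell{i}{j}$ for the element that
takes $Q=[0,1]\times[0,1]$ to this cell. For $\gamma\in G$ define the {\em tile}
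$$T_\gamma:=\gamma^{-1}T.$$

The cell $Q$ is itself a $2$-reptile, for the similarities
$$a(x,y)=(y,\;x/2) \quad\text{ and }\quad b(x,y)=(y,\;1-x/2).$$
We show that $a$ and $b$ take tiles into tiles.

\begin{definition}[Transitions]\label{definition:transitions}
Given $\gamma=\cell{i}{j}$, consider the two elements
$$\gamma_f=\cell{j}{\lfloor i/2\rfloor} \quad\text{ and }\quad
\gamma_g=\cell{j+2}{-\lfloor i/2\rfloor}.$$
If $i\equiv 0,3 \pmod 4$, put $a\cdot\gamma=\gamma_f$ and $b\cdot\gamma=\gamma_g$.
If $i\equiv 1,2 \pmod 4$, put $a\cdot\gamma=\gamma_g$ and $b\cdot\gamma=\gamma_f$.
For a word $w$ in $a$ and $b$, define $w\cdot\gamma$ by composition.
\end{definition}

\begin{lemma}[Tiles map to tiles]\label{lemma:tiles_to_tiles}
For each $\gamma\in G$ and each word $w$ in $a,b$, there is a word $u$ in $f,g$ of
the same length with
\begin{equation}\label{equation:lift}
u\circ\gamma=(w\cdot\gamma)\circ w.
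\end{equation}
Consequently $wT_\gamma=(w\cdot\gamma)^{-1}uT\subset T_{w\cdot\gamma}$.
\end{lemma}
\begin{proof}
By induction it is enough to treat words of length $1$. Let $\gamma=\cell{i}{j}$ and
write $\gamma(x,y)=(2p+\epsilon x,\,\rho(y))$ with $\epsilon=\pm 1$. Here
$p=\lceil i/2\rceil$, which is even exactly when $i\equiv 0,3\pmod 4$. We have
$$f\gamma(x,y)=(\rho(y),\;p+\epsilon x/2),\qquad
g\gamma(x,y)=(\rho(y)+2,\;1-p-\epsilon x/2).$$
If $p$ is even then $f\gamma\in Ga$. If $p$ is odd then $f\gamma\in Gb$, because
$p+\epsilon x/2=(p+\epsilon)-\epsilon(1-x/2)$. The same holds for $g\gamma$ with
$1-p$ in place of $p$. In each case the element of $G$ that appears is the one whose
cell contains $f\gamma Q$ or $g\gamma Q$ respectively. These elements are $\gamma_f$
and $\gamma_g$.
\end{proof}

\begin{proposition}[Reptile]\label{proposition:reptile}
The tiles $T_\gamma$ form a locally finite cover of the plane, and $T$ is a connected
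$2$-reptile.
\end{proposition}
\begin{proof}
The family is locally finite because $T$ is bounded, so its union is closed. By
Lemma~\ref{lemma:tiles_to_tiles} the union is mapped into itself by $a$ and $b$, so
it contains their attractor $Q$. Being $G$-invariant, it is the whole plane. By
Baire's theorem $T$ has interior, and by Lemma~\ref{lemma:pieces_meet} it is connected.
\end{proof}

Let $\tau=(0,\frac23)$. The element $\cell{3}{0}$ takes $\tau$ to $(4,\frac23)$, so
$\tau$ is a tip of the tile $T_{\cell{3}{0}}$.

\begin{lemma}[Tiles at the tip]\label{lemma:tiles_at_tip}
If $\tau\in T_\gamma$, then $\gamma=\cell{3}{0}$ or $\gamma$ belongs to
$$\Sigma=\lbrace\cell{-1}{0},\ \cell{0}{0},\ \cell{1}{0},\ \cell{2}{0},\
\cell{4}{0},\ \cell{-1}{1},\ \cell{0}{1}\rbrace.$$
\end{lemma}
\begin{proof}
We have $\gamma\tau\in T\subset R$. The orbit $G\tau$ has nine points in $R$, namely
those with $x\in\lbrace 0,2,4\rbrace$ and $y\in\lbrace-\frac23,\frac23,\frac43\rbrace$.
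We exclude five of them.

Write $z\to z'$ if $z'$ lies in $fR\cup gR$ and is the image of $z$ under one of
$$f^{-1}(x,y)=(2y,\;x),\qquad g^{-1}(x,y)=(2-2y,\;x-2).$$
A point of $T$ lies in $fR\cup gR$ and begins an infinite chain of arrows. By
\eqref{equation:boxes} the point $(0,-\frac23)$ is not in $fR\cup gR$. In the chains
\begin{gather*}
(4,\tfrac43)\to(-\tfrac23,2)\to(4,-\tfrac23),\\
(2,-\tfrac23)\to(\tfrac{10}{3},0)\to(2,\tfrac43)\to(-\tfrac23,0)
\end{gather*}
each arrow is the only one leaving its source, and no arrow leaves the last point.
So none of these points is in $T$.

This leaves $(0,\frac23)$, $(2,\frac23)$, $(4,\frac23)$ and $(0,\frac43)$. Each lies
on the common edge of two cells, which gives the eight elements listed.
\end{proof}

\subsection{Burying the tip}

\begin{lemma}[Synchronization]\label{lemma:synchronization}
There are words $w$ and $v$ in $a,b$ such that
\begin{enumerate}
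\item $w\cdot\cell{3}{0}=\cell{0}{0}$, and $w\cdot\gamma=\cell{1}{0}$ for every
$\gamma\in\Sigma$; and
\item $v\cdot\cell{0}{0}=v\cdot\cell{1}{0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We give short names to fourteen elements of $G$, and read off their transitions from
Definition~\ref{definition:transitions}.
$$\begin{array}{c|c|c|c}
\text{name} & \gamma & a\cdot\gamma & b\cdot\gamma\\ \hline
0 & \cell{-1}{0} & * & 1\\
1 & \cell{2}{1} & 11 & 2\\
2 & \cell{1}{1} & 7 & 3\\
3 & \cell{1}{0} & 5 & 4\\
4 & \cell{0}{0} & 4 & 5\\
5 & \cell{2}{0} & 8 & 6\\
6 & \cell{0}{1} & 3 & 7
\end{array}
\qquad
\begin{array}{c|c|c|c}
\text{name} & \gamma & a\cdot\gamma & b\cdot\gamma\\ \hline
7 & \cell{3}{0} & 6 & 8\\
8 & \cell{2}{-1} & 12 & 9\\
9 & \cell{-1}{1} & 12 & 10\\
10 & \cell{3}{1} & 2 & 11\\
11 & \cell{3}{-1} & 9 & 12\\
12 & \cell{1}{-1} & 3 & 0\\
{*} & \cell{0}{-1} & 0 & 3
\end{array}$$
Thus $b$ adds $1$ modulo $13$ to each numerical name. Now apply the following blocks
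of letters in turn, from top to bottom.
$$\begin{array}{c|c|l}
\text{block} & \text{image of }\cell{3}{0} & \text{image of }\Sigma\\ \hline
\text{(start)} & 7 & 0,\,3,\,4,\,5,\,6,\,9,\,\cell{4}{0}\\
b & 8 & 1,\,4,\,5,\,6,\,7,\,10,\,\cell{2}{-2}\\
a & 12 & 2,\,3,\,4,\,6,\,8,\,11,\,*\\
b & 0 & 3,\,4,\,5,\,7,\,9,\,12\\
a^2 & 0 & 3,\,4,\,5,\,8,\,12\\
b^4 & 4 & 3,\,7,\,8,\,9,\,12\\
a^3 & 4 & 5,\,8,\,12\\
b^5 & 9 & 0,\,4,\,10\\
a & 12 & 2,\,4,\,*\\
b^5 & 4 & 7,\,9\\
a^2 & 4 & 3
\end{array}$$
This proves (1), with $w=a^2b^5ab^5a^3b^4a^2bab$. For (2) take $v=ab^5$: the block
$b^5$ sends $4$ and $3$ to $9$ and $8$, and $a$ sends both of these to $12$.
\end{proof}

\begin{theorem}[Two pieces]\label{theorem:two_pieces}
The set $T$ is a connected $2$-reptile with infinitely many holes.
\end{theorem}
\begin{proof}
In view of Proposition~\ref{proposition:reptile} we need only find the holes. Let
$w$ and $v$ be as in Lemma~\ref{lemma:synchronization}, and put
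$$A=wT_{\cell{3}{0}} \quad\text{ and }\quad B=T_{\cell{1}{0}}.$$
By Lemma~\ref{lemma:tiles_to_tiles} we have $A\subset T_{\cell{0}{0}}=T$, and
$wT_\gamma\subset B$ for all $\gamma\in\Sigma$. The tiles that contain $\tau$ cover a
neighborhood of $\tau$. So by Lemma~\ref{lemma:tiles_at_tip} the point $w\tau$,
which is a tip of $A$, lies in the interior of $A\cup B$.

We check that $T\cap B$ is null. Let $\delta=v\cdot\cell{0}{0}=v\cdot\cell{1}{0}$.
By \eqref{equation:lift} there are words $u,u'$ in $f,g$ of length $6$ with
$$u\circ\cell{0}{0}=\delta\circ v=u'\circ\cell{1}{0}.$$
These words are different because $\cell{0}{0}\ne\cell{1}{0}$. Thus the similarity
$\delta\circ v$ takes $T$ and $B$ to distinct pieces $uT$ and $u'T$ of level $6$,
which meet in a null set.

By Lemma~\ref{lemma:buried} the set $B$ has infinitely many holes, and $B$ is
congruent to $T$.
\end{proof}

\section{Three or more pieces}\label{section:translation}

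Fix $n\ge 3$ and $\beta=i\sqrt{n}$. In this section we write $(x,y)$ for $x+\beta y$,
so that multiplication by $\beta$ is $(x,y)\mapsto(-ny,\,x)$. Let $\Lambda$ be the
lattice of points with $x,y\in\Z$. The {\em digits} are
$$(0,0),\ (1,0),\ \dots,\ (n-2,0) \quad\text{ and }\quad d=(n-1,-1).$$
For each digit $e$ let $f_e(z)=(z+e)/\beta$. The attractor $T$ of these maps is the
set of sums $\sum_{j\ge 1}e_j\beta^{-j}$ in which every $e_j$ is a digit.

The digits represent all the classes of $\Lambda/\beta\Lambda$. So the closed set
$T+\Lambda$ satisfies $\beta(T+\Lambda)=T+\Lambda$. It contains $\Lambda$, hence
every $\beta^{-k}\Lambda$, and therefore it is the whole plane. By Baire's theorem
$T$ is an $n$-reptile.

\subsection{Neighbors}

The differences of two digits are
$$(k,0) \text{ for } |k|\le n-2, \qquad (-k,1) \text{ and } (k,-1)
\text{ for } 1\le k\le n-1.$$
Call $m\in\Lambda$ a {\em neighbor} if $T$ meets $T+m$; we allow $m=0$. A point of
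$T\cap(T+m)$ has expansions
$$\sum e_j\beta^{-j}=m+\sum e_j'\beta^{-j}.$$
Such an identity holds if and only if the sequence $m_0=m$,
$m_j=\beta m_{j-1}-(e_j-e_j')$ is bounded, and then each $m_j$ is a neighbor. In
coordinates, a step with digit difference $(p,q)$ is
\begin{equation}\label{equation:step}
(x,y)\to(-ny-p,\;x-q).
\end{equation}

Let $X$ and $Y$ be the maxima of $|x|$ and $|y|$ over all differences of two points
of $T$. Each such difference is $\beta^{-1}$ times the sum of another one and a digit
difference. So $X\le Y+1$ and $nY\le X+n-1$, whence $Y\le n/(n-1)\le\frac32$ and
$X\le\frac52$. Thus every neighbor satisfies
\begin{equation}\label{equation:range}
|x|\le 2 \quad\text{ and }\quad |y|\le 1.
\end{equation}

\begin{lemma}[The last piece is a lobe]\label{lemma:last_piece}
The set $T$ is connected. The piece $f_dT$ meets the union of the other pieces of
level $1$ in a single point $f_d(c)$, and $c\notin f_dT$.
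\end{lemma}
\begin{proof}
We examine the steps \eqref{equation:step} that are compatible with
\eqref{equation:range}.

A step from $(2,-1)$ leads to $(n-p,2-q)$. This requires $q=1$, but then $p<0$ and
$n-p>2$. So $\pm(2,-1)$ are not neighbors.

A step from $(1,-1)$ leads to $(n-p,1-q)$. This requires $p\ge n-2\ge 1$ and
$q\ge 0$. So $(p,q)=(n-2,0)$, and the step leads to $(2,1)$.

A step from $(2,1)$ leads to $(-n-p,2-q)$. This requires $q=1$, and the result is
$(-1,1)$ or $(-2,1)$. The second is not a neighbor, so $(p,q)=(-(n-1),1)$.

By the symmetry $m\mapsto -m$, there is exactly one infinite path of neighbors from
$(1,-1)$, namely the cycle
$$(1,-1)\to(2,1)\to(-1,1)\to(-2,-1)\to(1,-1).$$
Each difference $\pm(n-2,0)$ and $\pm d$ that it uses comes from just one pair of
digits. So for $m=(1,-1)$ the sequences $(e_j)$ and $(e_j')$ exist and are unique,
and $e_1'=0$. Put $c=\sum e_j'\beta^{-j}$. By uniqueness every expansion of $c$
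begins with $0$, so $c\notin f_dT$.

For $e=(k,0)$, the pieces $f_dT$ and $f_eT$ meet if and only if $d-e=(n-1-k,-1)$ is
a neighbor. This happens only for $k=n-2$, and then they meet in the single point
$f_d(c)$. Finally $(1,0)$ is a neighbor, since the difference $(-1,1)$ gives a step
from $(1,0)$ to itself. So the pieces form a chain, and $T$ is connected.
\end{proof}

\subsection{The fixed point}

\begin{lemma}[Two tiles at the tip]\label{lemma:two_tiles}
Let $\tau$ be the fixed point of $f_d$. If $\tau\in T+m$ with $m\in\Lambda$, then
$m=(0,0)$ or $m=(-1,0)$.
\end{lemma}
\begin{proof}
Take $e_j=d$ for all $j$. Each digit difference is then $0$ or $(k,-1)$ with
$1\le k\le n-1$. So $m$ begins an infinite path within \eqref{equation:range} whose
steps have the form
$$(x,y)\to(-ny,\;x) \quad\text{ or }\quad (x,y)\to(-ny-k,\;x+1).$$
No point of this path has $y=1$, since the next would have $x\le-n$. Hence no point
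has $x\ge 1$, since the next would have $y\ge 1$. Hence no point has $y=-1$, since
the next would have $x\ge 1$. Hence no point has $x=-2$, since the next would have
$y\le-1$. Only $(0,0)$ and $(-1,0)$ remain.
\end{proof}

\begin{theorem}[Translation]\label{theorem:translation}
For every $n\ge 3$ the set $T$ is a connected $n$-reptile with infinitely many holes.
\end{theorem}
\begin{proof}
By Lemma~\ref{lemma:last_piece} we may apply Lemma~\ref{lemma:making_tips} with
$L=T$, root $c$ and $h=f_d$. So $\tau$ is a tip of $T$. Let $B=T+(-1,0)$. The
translates of $T$ by $\Lambda$ form a locally finite cover of the plane, so by
Lemma~\ref{lemma:two_tiles} the point $\tau$ is interior to $T\cup B$. The map
$f_{(1,0)}$ takes $T$ and $B$ to distinct pieces of level $1$, so $T\cap B$ is null.
Now apply Lemma~\ref{lemma:buried}.
\end{proof}

\section{Two pieces without reflections}\label{section:orientation}

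A hole forces a cut point, and in a $2$-reptile a cut point forces the fixed point
of one of the two maps to lie on the boundary. We prove these facts first. We then
show that neither fixed point is on the boundary if both maps preserve orientation
and the angle between the pieces is irrational.

\subsection{Cut points}

\begin{lemma}[Holes give cut points]\label{lemma:hole_cut}
A connected reptile with a hole has a cut point.
\end{lemma}
\begin{proof}
Choose an open round disk $D\subset T$ and a piece $P\subset D$, of level $k$ say.
Let $X$ be the union of $\hat{\C}-D$ with the other pieces of level $k$. Then
$\hat{\C}-X=\inte P$.

Suppose $J\subset P$ is a Jordan curve that has at most one point outside $\inte P$
and encloses a point of $X$. The enclosed point lies in $D$, hence in a piece
$P'\ne P$ of level $k$. Since $\diam J<\diam P=\diam P'$, the piece $P'$ has points
on both sides of $J$. It is connected and disjoint from $\inte P$. So $J$ does have
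a point outside $\inte P$, and this is a cut point of $P'$.

In particular no Jordan curve in $\inte P$ separates $X$, so $X$ is connected. It is
a finite union of locally connected continua, so it is locally connected. By
Torhorst's theorem (\cite{Whyburn}, VI.2.2), each component $U$ of its complement is
a simply connected domain with locally connected boundary. A Riemann map
$\phi:\D\to U$ therefore extends continuously to $\overline{\D}$
(\cite{Pommerenke}, Theorem~2.1).

By hypothesis some such $U$ is not a Jordan domain, so $\phi$ identifies two points
of the circle. The two radii ending at these points map to a Jordan curve $J$ with
exactly one point outside $U$. One of the two sectors between the radii maps inside
$J$. Since $\phi$ is not constant on any arc of the circle, $J$ encloses a point of
$\partial U\subset X$. So some piece has a cut point, and hence so does $T$.
\end{proof}

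\begin{lemma}[Cut points expose a fixed point]\label{lemma:cut_fixed}
If a $2$-reptile $T=fT\cup gT$ has a cut point, then the fixed point of $f$ or of
$g$ lies in $\partial T$.
\end{lemma}
\begin{proof}
A cut point $c$ gives a {\em splitting} $T=A\cup A'$ into closed {\em sides}, each
with more than one point, such that $A\cap A'=\lbrace c\rbrace$. Both sides have
positive area. The point $c$ is not interior to $T$, for otherwise a punctured disk
about $c$ would lie in one side and $T$ would be disconnected.

Say that a piece is {\em split} if it lies in neither side. A split piece $wT$
contains $c$, and applying $w^{-1}$ to it gives a new splitting of $T$. At least one
of $wfT$ and $wgT$ is then split: otherwise they would lie in opposite sides,
contrary to Lemma~\ref{lemma:pieces_meet}. So the number of split pieces is a
nondecreasing function of the level. By \eqref{equation:multiplicity} it is
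eventually constant, and from then on each split piece has exactly one split half.

We obtain in this way splittings $T=A_k\cup A_k'$ and maps $h_k\in\lbrace f,g\rbrace$,
for $k\ge 0$, such that $h_kT$ is the only piece of level $1$ split by the $k$th
splitting, and $h_k^{-1}$ carries it to the next splitting. Name the sides so that
the other piece of level $1$ lies in $A_k'$. Then $A_k\subset h_kT$, and
$h_k^{-1}A_k$ is either $A_{k+1}$ or $A_{k+1}'$. Since $h_k^{-1}$ doubles area, the
first alternative cannot hold for all $k$. Fix $k$ with $A_k=h_kA_{k+1}'$, write
$h=h_k$, and let $p$ be the fixed point of $h$.

Either $p\in A_{k+1}$, or $p\in A_{k+1}'$ and then $p=h(p)\in A_k$. In both cases
$p$ lies in a side $A$ that is contained in a single piece of level $1$.

Suppose $p$ lies in a component $U$ of $\inte T$. Since $U$ contains no cut point,
$U\subset A$. The set $hU$ is a connected open subset of $T$ containing $p$, so
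$hU\subset U$. Thus $U$ meets the interior of $hT$, and the piece containing $A$
must be $hT$. But then $h^{-1}U$ is also a connected open subset of $T$ containing
$p$, so $h^{-1}U\subset U$. This is impossible since $h^{-1}$ doubles area.
\end{proof}

\subsection{Irrational angles}

The next lemma says that copies of $T$ cannot be fitted along a fixed boundary at
ever new angles.

\begin{lemma}[Rigidity]\label{lemma:rigidity}
Let $T$ be a $2$-reptile, and let $V\subset\C$ be an open set such that
$\partial V\cap\D$ is infinite. For each $k\ge 1$ let $\Gamma_k$ be a set of at most
$M$ orientation-preserving isometries. Suppose that the sets $\gamma T$ for
$\gamma\in\Gamma_k$ all meet $\D$, are all disjoint from $V$, and together cover
$\partial V\cap\D$. Then there is a complex number which, for infinitely many $k$,
is the derivative of an element of $\Gamma_k$.
\end{lemma}
The proof is given in Appendix~\ref{section:rigidity_proof}.

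\begin{proposition}[Fixed points are interior]\label{proposition:interior}
Let $T=fT\cup gT$ be a $2$-reptile, where $f$ and $g$ preserve orientation. Suppose
that the ratio $t=g'/f'$ of their derivatives is not a root of unity. Then the fixed
points of $f$ and $g$ are interior to $T$.
\end{proposition}
\begin{proof}
By symmetry we need only consider $f$, and we may assume that $f(z)=\alpha z$. The
origin is not in $gT$. For otherwise it would lie in $f^jgT$ for every $j$, and so
have infinitely many addresses, contrary to \eqref{equation:multiplicity}. Thus $T$
agrees with $\alpha T$ near $0$. The increasing union $S=\bigcup_k\alpha^{-k}T$
therefore agrees with $T$ near $0$, and satisfies $\alpha S=S$. In particular $S$ is
the closure of its interior. We must show that $S=\C$.

Choose a word $w$ with $wT\subset\inte T$, and let $x=w(0)$. This point has at most
$M$ addresses. At least one of them, $wff\cdots$, contains only finitely many
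letters $g$. Write all the addresses with this property as
$u_1ff\cdots,\dots,u_sff\cdots$, where the $u_j$ are distinct words of a common
length $N$. For a word $u$, let $e(u)$ be the number of letters $g$ in it. Then
$u_j(z)=x+\alpha^Nt^{e(u_j)}z$. Near $x$, the union of the pieces $u_jT$ thus agrees
with $x+W$, where
$$W=\bigcup_{j=1}^s t^{e(u_j)}S.$$
Any two terms of this union meet in a null set, because this is true near $0$ and
each term is invariant under multiplication by $\alpha$.

We claim that $W=\C$. Suppose not, and let $V=\inte W$, so that
$\partial V=\partial W$. Since $\alpha W=W$, both $V$ and $\C-W$ meet $\D$, and so
$\partial V\cap\D$ is infinite. For large $k$, consider the words $u$ of length $k$
that begin with none of the $u_j$ and for which $uT$ meets the disk $x+\alpha^k\D$.
There are at most $M$ of them. Let $\Gamma_k$ consist of the corresponding isometries
$$z\mapsto\alpha^{-k}(u(z)-x).$$
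For large $k$ the sets $\gamma T$ with $\gamma\in\Gamma_k$ meet $W$ in null sets, so
they are disjoint from $V$. They cover $\D-W$ because $x$ is interior to $T$, so they
also cover $\partial V\cap\D$.

The derivatives of these isometries are the numbers $t^{e(u)}$, and $t$ is not a root
of unity. By Lemma~\ref{lemma:rigidity} there are arbitrarily long words $u$ as above
with one and the same value of $e(u)$. A subsequence of these words converges to an
address of $x$ that has finitely many letters $g$ and begins with none of the $u_j$.
This contradiction proves the claim.

It follows that $\sum_j 1_S(t^{-e(u_j)}z)=1$ for almost every $z$. So for almost every
$r>0$, the function $\psi(\zeta)=1_S(r\zeta)$ satisfies
$\sum_j\psi(t^{-e(u_j)}\zeta)=1$ almost everywhere on the unit circle. Its Fourier
coefficients then satisfy
$$\hat{\psi}(m)\sum_{j=1}^s(t^{-m})^{e(u_j)}=0 \quad\text{ for all } m\ne 0.$$
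The numbers $t^{-m}$ are distinct, and the polynomial $\sum_j X^{e(u_j)}$ has
finitely many roots. So $\psi$ agrees almost everywhere with a trigonometric
polynomial. Since $\psi$ takes only the values $0$ and $1$, this polynomial is
constant, and the constant must be $1$. Thus the closed set $S$ has full measure, and
$S=\C$.
\end{proof}

\subsection{Rational angles}

For the remaining case we quote the following results.
\begin{enumerate}
\item If $f$ and $g$ preserve orientation and $g'/f'$ is a root of unity, then a
$2$-reptile $T=fT\cup gT$ is similar to one of six sets: the $1\times\sqrt{2}$
rectangle, the isosceles right triangle, the twindragon, the tame twindragon, the
Heighway dragon or the L\'evy dragon (\cite{NSVW}, Theorem~1.3).
\item The twindragon and the tame twindragon are closed topological disks
\cite{Bandt_Gelbrich}.
\item The closure of each component of the interior is a closed topological disk,
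both for the Heighway dragon \cite{Ngai_Nguyen} and for the L\'evy dragon
\cite{Ngai_Tang}.
\end{enumerate}

\begin{theorem}[Orientation]\label{theorem:orientation}
Let $T=fT\cup gT$ be a $2$-reptile, where $f$ and $g$ preserve orientation. Then $T$
has no holes.
\end{theorem}
\begin{proof}
If $g'/f'$ is a root of unity, this follows from (1)--(3). Otherwise both fixed
points are interior to $T$ by Proposition~\ref{proposition:interior}. So $T$ has no
cut point by Lemma~\ref{lemma:cut_fixed}, and no hole by Lemmas~\ref{lemma:pieces_meet}
and~\ref{lemma:hole_cut}.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lemma:rigidity}}\label{section:rigidity_proof}

Suppose that each complex number occurs as a derivative in only finitely many
$\Gamma_k$. We first find a subset of $\partial V$ of positive length on a line or a
circle, and then show that this is impossible. Here length means one-dimensional
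Hausdorff measure.

\subsection{Limiting velocities}

Pass to a subsequence along which $\Gamma_k=\lbrace\gamma_{1,k},\dots,\gamma_{s,k}\rbrace$
with $s$ fixed, and $\gamma_{j,k}\to\gamma_j$ for each $j$. The sets $\gamma_jT$ are
disjoint from $V$, since $V$ is open. The isometries
$\eta_{j,k}=\gamma_{j,k}\gamma_j^{-1}$ tend to the identity, and by our assumption
they differ from it for large $k$. After passing to a further subsequence,
$$\eta_{j,k}^{\pm 1}(z)=z\pm\epsilon_{j,k}v_j(z)+o(\epsilon_{j,k})$$
uniformly on bounded sets. Here $0<\epsilon_{j,k}\to 0$, and
$v_j(z)=\lambda_jz+\mu_j$ is a nonzero vector field with $\lambda_j$ purely
imaginary. Each $v_j$ has at most one zero, and its integral curves are parallel
lines or circles about that zero.

Choose $z_0\in\partial V\cap\D$ and $\rho>0$ such that the disk of radius $2\rho$
about $z_0$ lies in $\D$ and contains no zero of any $v_j$. Let $O$ be the set of
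points of $V$ at distance less than $\rho$ from $z_0$, and let
$\delta(x)=\dist(x,\partial V)$.

Take $x\in O$ and a point $z\in\partial V$ nearest to $x$. Then $|z-z_0|<2\rho$. For
some $j$ we have $z\in\gamma_{j,k}T$ for infinitely many $k$, and so also
$z\in\gamma_jT$. For these $k$ the points $\eta_{j,k}(z)\in\gamma_{j,k}T$ and
$\eta_{j,k}^{-1}(z)\in\gamma_jT$ are both outside $V$. Neither is therefore closer to
$x$ than $z$ is. Letting $k\to\infty$, we see that $v_j(z)$ is perpendicular to $x-z$.
Since $v_j(x)-v_j(z)=\lambda_j(x-z)$, so is $v_j(x)$.

Let $F_j$ be the set of $x\in O$ such that $v_j(x)$ is perpendicular to $x-z$ for
some nearest point $z\in\partial V$. These finitely many sets are closed in $O$ and
cover it, so one of them, say $F_1$, contains a disk. Wherever the Lipschitz function
$\delta$ is differentiable, the nearest point $z$ is unique and $\nabla\delta$ is
parallel to $x-z$. So $\delta$ is constant along the integral curves of $v_1$ in this
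disk. Let $\kappa$ be a compact arc of such a curve, on which $\delta=r>0$.

For every $x\in\kappa$, one of the two points at distance $r$ from $x$ along the
normal to $\kappa$ is a nearest point of $\partial V$. The same choice of side works
for a closed subset of $\kappa$ of positive length. The resulting points lie on a
curve $C$ parallel to $\kappa$. It is a line or a circle, and it does not degenerate
to a point because nearest points are not zeros of $v_1$. We have found a compact set
$$\sigma\subset C\cap\partial V\cap\D$$
of positive length, each point of which lies on the boundary of an open disk of
radius $r$ contained in $V$.

\subsection{Lines and circles}

Let $E$ be the compact set of points of $T$ that lie on the boundary of an open disk
of radius $r$ disjoint from $T$. We claim that $E$ has finite length. For each
$z\in E$ choose such a disk, with center $z+r\nu(z)$. Then
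$(z'-z)\cdot\nu(z)\le|z'-z|^2/2r$ for all $z'\in T$, where the dot is the Euclidean
inner product. Divide $E$ into finitely many parts of diameter at most $r/2$, on each
of which $\nu$ stays within $\frac14$ of a fixed unit vector $\nu_0$. Any two points
in one part satisfy $|(z'-z)\cdot\nu_0|\le\frac12|z'-z|$. So each part lies in a
Lipschitz graph over a bounded interval, which proves the claim.

Two distinct lines or circles share at most two points. Hence for each $c>0$,
\begin{equation}\label{equation:finitely_many}
\text{only finitely many lines and circles meet $E$ in length at least $c$.}
\end{equation}

For every $k$ there is some $\gamma\in\Gamma_k$ such that $\sigma\cap\gamma T$ has
at least $1/M$ times the length of $\sigma$. Since $\gamma T$ is disjoint from $V$,
the set $\sigma'=\gamma^{-1}(\sigma\cap\gamma T)$ lies in $E\cap\gamma^{-1}C$.

Suppose $C$ is a line. By \eqref{equation:finitely_many} there are only finitely many
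possibilities for $\gamma^{-1}C$, and so only finitely many for the derivative of
$\gamma$. This contradicts our assumption.

Suppose $C$ is a circle, and fix one such $\gamma$. By \eqref{equation:multiplicity},
the number of pieces of level $m$ that meet $\gamma^{-1}C$ is at most a constant
times $2^{m/2}$. So there is $c>0$ such that, for every $m$, some piece $wT$ of level
$m$ meets $\sigma'$ in length at least $c\,2^{-m/2}$. The set
$w^{-1}(\sigma'\cap wT)$ has length at least $c$. It lies in $E$, because $w^{-1}$
takes a disk disjoint from $wT$ to a larger disk disjoint from $T$. It also lies on a
circle whose radius is $2^{m/2}$ times that of $C$. These circles are distinct for
distinct $m$, which contradicts \eqref{equation:finitely_many}. This proves
Lemma~\ref{lemma:rigidity}. \qed

\end{document}
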